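\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\topic}[1]{\paragraph{\textmd{\textit{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Resonance versus strong damping in abstract wave equations:
a short proof of the threshold theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi and Gobbino determined when a strong damping prevents the loss of
derivatives caused by an irregular time-dependent propagation speed. We give
a short self-contained proof of their results: well-posedness and Gevrey
smoothing on one side of the threshold, and instantaneous loss of regularity
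on the other side, for a general continuity modulus.

The main simplification concerns the counterexamples. Multiplying an
\emph{arbitrary} solution $v$ of a scalar oscillator by
$\exp(\kappa\int v^{2})$ gives an exact growing solution of a nearby equation.
Thus every coefficient with bounded derivative can be made resonant on a whole
time interval, with no explicit solutions and no gluing. On the positive side,
we write the energy as a sum of two squares, and we obtain existence and
smoothing from the same estimate.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):}
35L90, 35L80, 35B65.

\medskip
\noindent{\bf Key words:} strong damping, derivative loss, Gevrey spaces,
parametric resonance, Baire category.
\end{abstract}

\section{Introduction}

Given a nonnegative self-adjoint operator $A$ on a separable real Hilbert space
$H$, we study the equation
\begin{equation}
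u''(t)+2\delta A^{\sigma}u'(t)+c(t)Au(t)=0,
\label{eqn}
\end{equation}
together with the conditions
\begin{equation}
u(0)=u_{0},\qquad u'(0)=u_{1}.
\label{data}
\end{equation}
Oscillations of $c$ can feed energy into the high frequencies, while the
damping removes it. We first recall what is known about this balance.

\topic{The non-dissipative case}

For $\delta=0$ the theory goes back to Colombini, De~Giorgi and
Spagnolo~\cite{dgcs}. If $c$ lies between two positive constants and has
continuity modulus $\omega$, then the energy at frequency $\lambda$ grows with
an exponential rate at most of order $\lambda\omega(1/\lambda)$. They also
constructed H\"older coefficients for which Gevrey data give rise to solutions
that are not distributions at any positive time. Following~\cite{gg}, we call
this the (DGCS)-phenomenon. A recent account of the energy methods is given
in~\cite{fifty}.

\topic{The dissipative case}

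The case of constant $c$ is treated for all $\sigma\geq0$ in~\cite{ggh}. For
variable $c$, Ghisi and Gobbino~\cite{gg} found the following threshold.
\begin{itemize}
\item If $\sigma>1/2$, the problem is well-posed in Sobolev spaces for every
bounded measurable $c\geq0$.
\item If $\sigma\leq1/2$ and $c$ lies between two positive constants, the
problem is well-posed in the energy space when $\lambda\omega(1/\lambda)$ is
eventually below a small multiple of $\lambda^{2\sigma}$.
\item If $\lambda\omega(1/\lambda)\gg\lambda^{2\sigma}$, the (DGCS)-phenomenon
can occur.
\end{itemize}
In the first two cases, solutions gain Gevrey regularity when $0<\sigma<1$.

\topic{Previous constructions of counterexamples}

The third statement is by far the longest to prove. In~\cite{gg}, as
in~\cite{dgcs}, copies of an explicit trigonometric block are placed in
intervals that shrink to the origin. Five growth conditions on the frequencies
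and seven smallness conditions control the resulting coefficient, and each
component of the solution is followed through four time regions.

Ghisi and Gobbino later replaced the iteration by Baire's theorem
\cite{residual,critical,optimal}. These are the closest works to ours. The
papers \cite{residual,optimal} concern the undamped equation and keep the
trigonometric block. Since this block resonates around a constant, it is
inserted where the coefficient has been made constant, and a separate estimate
carries the growth to later times. In~\cite{critical}, which deals with
\eqref{eqn} and H\"older coefficients, the block is redesigned so as to
resonate around a smooth variable coefficient. That construction is more
delicate, and it also reaches critical cases that are considered neither
in~\cite{gg} nor here.

\topic{Overview of the technique}

We prove all five main theorems of~\cite{gg}. For the counterexamples we borrow
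the Baire scheme of~\cite{residual,critical}, and we replace the construction
of the block by the following observation. If $v''+qv=0$, then
\[
w:=v\exp\Big(\kappa\int_{0}^{t}v^{2}\Big)
\qquad\text{solves}\qquad
w''+\big(q-4\kappa vv'-\kappa^{2}v^{4}\big)w=0.
\]
The identity is exact for every $q$, and we never need to compute $v$. The
classical energy estimate tells us enough about it. The perturbed coefficient
is given by a single formula on the whole time interval of interest, and so is
the growing solution. Hence there are no endpoints to match, no phases to
approximate, and no time regions to distinguish. The damping costs only a
factor $\exp(-\delta\lambda^{2\sigma}t)$.

For $v=\sin(\lambda t)$ the identity reduces to the block of~\cite{dgcs}.
Multiplying a solution by a function of $\int v^{2}$ is also an old device in
spectral theory, where it appears in the example of von Neumann and
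Wigner~\cite{vnw} and in the double commutation method (see~\cite{gt}). What we
add is its use, with a non-explicit $v$, as the density step of the Baire
argument.

For the positive results we use the energies of~\cite{gg}, including the
averaged coefficient that comes from~\cite{dgcs}. The gain here is more modest.
In suitable variables both the basic energy and its derivative are diagonal,
which settles the supercritical case by inspection. In both regimes one
estimate gives existence and smoothing together.

\topic{Structure of the paper}

Section~\ref{sec:notation} fixes the setting, and Section~\ref{sec:main}
contains the statements. Section~\ref{sec:heuristics} motivates the identity
above. The positive results are proved in Section~\ref{sec:proofs}, and the
counterexamples in Section~\ref{sec:dgcs}.

\section{Notation and preliminaries}\label{sec:notation}

\topic{Functional spaces}

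By the spectral theorem \cite[Theorem~VIII.4]{rs}, we may assume that
$H=L^{2}(\Omega,m)$ and that $A$ is the multiplication by $\lambda(\xi)^{2}$
for some measurable $\lambda\geq0$. For a measurable function $u$ on $\Omega$,
a nonnegative weight $\varphi$, and numbers $r\geq0$ and $\alpha\in\re$, we set
\[
\|u\|_{\varphi,r,\alpha}^{2}:=
\int_{\Omega}(1+\lambda)^{4\alpha}e^{2r\varphi(\lambda)}u^{2}\,dm.
\]
The Gevrey space $\G_{\varphi,r,\alpha}(A)$ consists of the functions for which
this norm is finite. For $r=0$ it is the Sobolev space $D(A^{\alpha})$.
Replacing $r\varphi$ by $-R\psi$ defines the space of ultradistributions
$\G_{-\psi,R,\alpha}(A)$. When an orthonormal system of eigenvectors
$\{e_{k}\}$ is given, the same definitions apply to formal series
$\sum u_{k}e_{k}$, with sums in place of integrals.

We write $|u|$ for the norm of $H$, and $u_{\nu,+}$ for the product of $u$ and
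the characteristic function of $\{\lambda\geq\nu\}$.

\topic{Solutions}

A solution of \eqref{eqn} is a function whose components solve
\begin{equation}
u''+2\gamma u'+\lambda^{2}c(t)u=0,
\qquad\text{where}\quad
\gamma:=\delta\lambda^{2\sigma}.
\label{ode}
\end{equation}
Our coefficients are bounded and measurable. Therefore \eqref{ode}, understood
almost everywhere, has a unique solution with locally Lipschitz derivative for
each choice of the data. So \eqref{eqn}--\eqref{data} has exactly one solution,
which is the one considered in~\cite{dgcs,gg}, and only its regularity is in
question.

\topic{Continuity moduli}

A continuity modulus is a continuous function
$\omega:[0,+\infty)\to[0,+\infty)$, vanishing exactly at $0$, such that
$\omega(x)$ and $x/\omega(x)$ are nondecreasing. These two monotonicity
properties give
\begin{equation}
\omega(x)\geq\omega(1/\lambda)\min\{1,\lambda x\}
\qquad\forall x\geq0,\ \forall\lambda>0.
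\label{omega}
\end{equation}
We call $c$ $\omega$-continuous if $|c(t)-c(s)|\leq\omega(|t-s|)$ for all $t$
and $s$. In this case the average
$c_{\ep}(t):=\ep^{-1}\int_{t}^{t+\ep}c(s)\,ds$ is $\omega$-continuous and of
class $C^{1}$. It has the same upper and lower bounds as $c$, and
\begin{equation}
|c_{\ep}(t)-c(t)|\leq\omega(\ep),
\qquad
|c_{\ep}'(t)|=\frac{|c(t+\ep)-c(t)|}{\ep}\leq\frac{\omega(\ep)}{\ep}.
\label{average}
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Existence and Gevrey regularity}

Each of the next two statements contains a parameter $r$. The choice $r=0$
gives well-posedness, and a choice $r>0$ gives smoothing.

\begin{thm}[Supercritical dissipation]\label{thm:sup}
Assume that
\begin{itemize}
\item $c:[0,+\infty)\to[0,\mu_{2}]$ is measurable,
\item $\delta>0$, and either $\sigma>1/2$, or $\sigma=1/2$ and
$4\delta^{2}\geq\mu_{2}$,
\item $(u_{0},u_{1})\in D(A^{\alpha})\times D(A^{\beta})$, with
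$1-\sigma\leq\alpha-\beta\leq\sigma$.
\end{itemize}
Take $\nu\geq1$ and $r\geq0$, with $r=0$ if $\sigma\geq1$, such that
\begin{equation}
6\delta r\leq1,
\qquad
(1+2\delta r)\mu_{2}\leq4\delta^{2}\nu^{4\sigma-2}.
\label{hp:sup}
\end{equation}
Set $C(t):=\int_{0}^{t}c(s)\,ds$ and $W(t):=\exp(rC(t)A^{1-\sigma})$, meaning
the identity if $r=0$.

Then the solution of \eqref{eqn}--\eqref{data} satisfies
\[
(Wu,Wu')\in C^{0}\big([0,+\infty),D(A^{\alpha})\times D(A^{\beta})\big),
\]
and for all $t\geq0$
\begin{multline}
|A^{\beta}W(t)u_{\nu,+}'(t)|^{2}+|A^{\alpha}W(t)u_{\nu,+}(t)|^{2}\\
\leq
\Big(1+\frac{2}{\delta^{2}}+\frac{\mu_{2}^{2}}{\delta^{4}}\Big)
|A^{\beta}u_{1,\nu,+}|^{2}
+3\Big(1+\frac{\mu_{2}^{2}}{2\delta^{2}}\Big)|A^{\alpha}u_{0,\nu,+}|^{2}.
\label{th:sup}
\end{multline}
\end{thm}

Condition \eqref{hp:sup} always holds with $r=0$ and $\nu$ large, and this
gives \cite[Theorem~3.1]{gg}. Suppose now that $1/2<\sigma<1$, or that
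$\sigma=1/2$ and $4\delta^{2}>\mu_{2}$. Then it holds with some $r>0$ and $\nu$
depending only on $\delta$, $\mu_{2}$, $\sigma$. Hence $(u(t),u'(t))$ lies in
$\G_{\varphi,rC(t),\alpha}(A)\times\G_{\varphi,rC(t),\beta}(A)$ with
$\varphi(x)=x^{2(1-\sigma)}$, as in \cite[Theorem~3.8]{gg}.

\begin{thm}[Subcritical dissipation]\label{thm:sub}
Assume that
\begin{itemize}
\item $c:[0,+\infty)\to[\mu_{1},\mu_{2}]$ is $\omega$-continuous, with
$\mu_{1}>0$,
\item $\delta>0$ and $\sigma\in[0,1/2]$ satisfy
$4\delta^{2}\mu_{1}>\Lambda_{\infty}^{2}+2\delta\Lambda_{\infty}$, where
\[
\Lambda(\lambda):=\lambda^{1-2\sigma}\omega(1/\lambda),
\qquad
\Lambda_{\infty}:=\limsup_{\lambda\to+\infty}\Lambda(\lambda),
\]
\item $(u_{0},u_{1})\in D(A^{1/2})\times H$.
\end{itemize}
Take $\nu\geq1$ and $r\geq0$ such that
\begin{equation}
4\delta^{2}\mu_{1}-2\delta\Lambda(\lambda)-\Lambda(\lambda)^{2}
\geq4\delta(1+\mu_{1})(2+3\delta^{2}+\mu_{2})\,r
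\qquad\forall\lambda\geq\nu,
\label{hp:sub}
\end{equation}
and set $W(t):=\exp(rtA^{\sigma})$.

Then the solution of \eqref{eqn}--\eqref{data} belongs to
$C^{1}([0,+\infty),H)$ and satisfies
\[
(Wu,Wu')\in C^{0}\big([0,+\infty),D(A^{1/2})\times H\big),
\]
and for all $t\geq0$
\begin{equation}
|W(t)u_{\nu,+}'(t)|^{2}+2\mu_{1}|A^{1/2}W(t)u_{\nu,+}(t)|^{2}
\leq4|u_{1,\nu,+}|^{2}+2(3\delta^{2}+\mu_{2})|A^{1/2}u_{0,\nu,+}|^{2}.
\label{th:sub}
\end{equation}
\end{thm}

The left-hand side of \eqref{hp:sub} has a positive lower limit. So
\eqref{hp:sub} holds for some $\nu$ and some $r>0$ depending only on $\delta$,
$\mu_{1}$, $\mu_{2}$, $\sigma$, $\omega$. The case $r=0$ is
\cite[Theorem~3.2]{gg}. For $r>0$ and $\sigma>0$ we obtain Gevrey regularity
with $\varphi(x)=x^{2\sigma}$ and radius $rt$, as in \cite[Theorem~3.9]{gg}.

\begin{rmk}\label{rmk:norms}
The Gevrey estimates of~\cite{gg} have the norms $\|\cdot\|_{\varphi,r,\alpha}$
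on the left. They follow from \eqref{th:sup} and \eqref{th:sub} because
$\lambda\leq1+\lambda\leq2\lambda$ for $\lambda\geq1$. In \eqref{th:sup} this
change of norm costs a factor $16^{\max\{\alpha,\beta,0\}}$. Some dependence on
the exponents is unavoidable, as one sees by letting $t\to0$, although it is
not recorded in \cite[Theorem~3.8]{gg}.
\end{rmk}

\subsection{Counterexamples}

Let $X$ be the set of $\omega$-continuous functions $c:\re\to[1/2,3/2]$. With
the uniform distance, $X$ is a nonempty complete metric space.

\begin{thm}[(DGCS)-phenomenon]\label{thm:dgcs}
Assume that
\begin{itemize}
\item $A$ is a linear operator with an orthonormal system $\{e_{k}\}$, possibly
incomplete, such that $Ae_{k}=\lambda_{k}^{2}e_{k}$, where $\{\lambda_{k}\}$ is
positive and unbounded,
\item $\delta\geq0$ and $\sigma\in[0,1/2)$,
\item $\omega$ is a continuity modulus, and
$\varphi,\psi:(0,+\infty)\to(0,+\infty)$ are functions such that
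\begin{equation}
h(\lambda):=\lambda^{2\sigma}+\varphi(\lambda)+\psi(\lambda)
=o\big(\lambda\omega(1/\lambda)\big)
\qquad\text{as }\lambda\to+\infty.
\label{hp:h}
\end{equation}
\end{itemize}

Then, for every $c$ in a dense $G_{\delta}$ subset of $X$, equation \eqref{eqn}
has a solution such that
\begin{align}
(u(0),u'(0))&\in\G_{\varphi,r,1/2}(A)\times\G_{\varphi,r,0}(A)
&&\forall r>0,
\label{th:0}\\
(u(t),u'(t))&\notin\G_{-\psi,R,1/2}(A)\times\G_{-\psi,R,0}(A)
&&\forall R>0,\ \forall t>0.
\label{th:t}
\end{align}
\end{thm}

Assumption \eqref{hp:h} is equivalent to the three limit conditions of
\cite[Theorem~3.10]{gg}, where the existence of one such $c$ is asserted.

\section{Heuristics}\label{sec:heuristics}

This section is only a motivation. Let $v$ solve $v''+qv=0$, and let us try to
make it grow by passing to $ve^{B}$. The new function solves the equation with
coefficient
\[
q-2B'\frac{v'}{v}-B''-(B')^{2}.
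\]
This is singular unless $B'$ vanishes at the zeros of $v$, and for growth we
want $B'\geq0$. The simplest choice with both properties is $B'=\kappa v^{2}$.

If $v$ has amplitude $1$ and frequency $\lambda$, this choice changes
$q/\lambda^{2}$ by about $\kappa/\lambda$ over times of order $1/\lambda$. The
modulus $\omega$ does not notice the change as long as
$\kappa\ll\lambda\omega(1/\lambda)$. The growth rate is about $\kappa$, and it
beats the damping when $\kappa\gg\lambda^{2\sigma}$. Both requirements can be
met precisely when $\lambda^{2\sigma}\ll\lambda\omega(1/\lambda)$.

\section{Proofs of well-posedness and regularity results}\label{sec:proofs}

We first estimate a solution $u$ of the scalar equation \eqref{ode}, with data
$u_{0}$, $u_{1}$ and frequency $\lambda\geq\nu\geq1$. Set
\[
p:=u'+2\gamma u,
\qquad
E:=\frac{p^{2}+(u')^{2}}{2},
\qquad
b:=\frac{\lambda^{2}c}{2\gamma}.
\]
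Since $E=(u'+\gamma u)^{2}+\gamma^{2}u^{2}$, we have
\begin{equation}
\gamma^{2}u^{2}\leq E\leq2(u')^{2}+3\gamma^{2}u^{2}.
\label{equiv}
\end{equation}
The equation reads $p'=-b(p-u')$, or also $u''=-b(p-u')-2\gamma u'$. Therefore
\begin{equation}
E'=-b\,p^{2}-(2\gamma-b)(u')^{2}.
\label{E'}
\end{equation}

\subsection{Supercritical dissipation}

Put $\rho:=2\delta r\leq1/3$ and $G(t):=r\lambda^{2-2\sigma}C(t)$, so that
$G'=\rho b$. Assumption \eqref{hp:sup} gives $0\leq(1+\rho)b\leq2\gamma$. Both
$b$ and $2\gamma-b$ are thus at least $G'$, and \eqref{E'} yields
$E'\leq-2G'E$. By \eqref{equiv},
\begin{equation}
e^{2G}u^{2}\leq S^{2}:=\frac{2u_{1}^{2}}{\gamma^{2}}+3u_{0}^{2}.
\label{sup:u}
\end{equation}

The function $z:=e^{G}u'$ solves $z'+(2\gamma-G')z=-\lambda^{2}c\,e^{G}u$. Here
$G'\leq2\gamma\rho/(1+\rho)\leq\gamma/2$, and the right-hand side is at most
$\lambda^{2}\mu_{2}S$ in absolute value. Integrating, we find
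\[
|z(t)|\leq e^{-3\gamma t/2}|u_{1}|
+\big(1-e^{-3\gamma t/2}\big)\frac{2\lambda^{2}\mu_{2}S}{3\gamma}.
\]
This is a convex combination, and hence
\begin{equation}
e^{2G}(u')^{2}\leq u_{1}^{2}
+\frac{\mu_{2}^{2}}{2\delta^{2}}\lambda^{4-4\sigma}S^{2}.
\label{sup:u'}
\end{equation}

From \eqref{sup:u}, \eqref{sup:u'} and $\beta+1-\sigma\leq\alpha$ we obtain
\begin{equation}
e^{2G}\big(\lambda^{4\beta}(u')^{2}+\lambda^{4\alpha}u^{2}\big)
\leq\lambda^{4\beta}u_{1}^{2}
+\Big(1+\frac{\mu_{2}^{2}}{2\delta^{2}}\Big)\lambda^{4\alpha}S^{2}.
\label{sup:final}
\end{equation}
Finally, $\alpha-\sigma\leq\beta$ gives
$\lambda^{4\alpha}S^{2}\leq2\delta^{-2}\lambda^{4\beta}u_{1}^{2}
+3\lambda^{4\alpha}u_{0}^{2}$. Integration over $\{\lambda\geq\nu\}$ proves
\eqref{th:sup}.

\subsection{Subcritical dissipation}

Let $a:=c_{1/\lambda}$ be the average of $c$ at scale $1/\lambda$. Put
$F:=E+\lambda^{2}au^{2}$, $x:=|u'|$ and $y:=\lambda|u|$. Since
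$\gamma\leq\delta\lambda$, the definition of $E$ and \eqref{equiv} give
\begin{equation}
\tfrac12x^{2}+\mu_{1}y^{2}\leq F\leq2x^{2}+(3\delta^{2}+\mu_{2})y^{2}.
\label{equiv:F}
\end{equation}
We expand \eqref{E'} and use \eqref{average}. With $\Lambda=\Lambda(\lambda)$,
this gives
\begin{align*}
F'&=-2\gamma(u')^{2}+2\lambda^{2}(a-c)uu'-\lambda^{2}(2\gamma c-a')u^{2}\\
&\leq-\lambda^{2\sigma}
\big[2\delta x^{2}-2\Lambda xy+(2\delta\mu_{1}-\Lambda)y^{2}\big].
\end{align*}
The determinant of the form in brackets is the left-hand side of
\eqref{hp:sub}, so the form is nonnegative. Its trace is at most
$2\delta(1+\mu_{1})$. Its least eigenvalue is at least the determinant divided
by the trace, hence at least $2r(2+3\delta^{2}+\mu_{2})$. Therefore
$F'\leq-2r\lambda^{2\sigma}F$, and by \eqref{equiv:F}
\begin{equation}
e^{2r\lambda^{2\sigma}t}\big((u')^{2}+2\mu_{1}\lambda^{2}u^{2}\big)
\leq4u_{1}^{2}+2(3\delta^{2}+\mu_{2})\lambda^{2}u_{0}^{2}.
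\label{sub:final}
\end{equation}
Integration over $\{\lambda\geq\nu\}$ proves \eqref{th:sub}.

\subsection{Continuity in time}

Let $(\alpha,\beta)=(1/2,0)$ in the subcritical case. For $\lambda<\nu$,
equation \eqref{ode} gives
\[
\big(u^{2}+(u')^{2}\big)'\leq(1+\nu^{2}\mu_{2})\big(u^{2}+(u')^{2}\big).
\]
At these frequencies the multiplier $W(t)$ is bounded on bounded time
intervals. For $\lambda\geq\nu$ we have \eqref{sup:final} or \eqref{sub:final}.
So for every $T$ there is a constant $K_{T}$ such that, for all components and
all $t\in[0,T]$,
\[
(1+\lambda)^{4\alpha}(Wu)^{2}+(1+\lambda)^{4\beta}(Wu')^{2}
\leq K_{T}\big[(1+\lambda)^{4\alpha}u_{0}^{2}
+(1+\lambda)^{4\beta}u_{1}^{2}\big].
\]
The right-hand side is integrable on $\Omega$, and each component is continuous
in time. Dominated convergence gives the continuity of $(Wu,Wu')$.

Since $W$ is nondecreasing, the same argument applies on $[\tau,+\infty)$ with
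the fixed weight $W(\tau)$. Thus $(u,u')$ is continuous there with values in
the Gevrey spaces reached at time $\tau$. In the subcritical case, the
componentwise identity $u(t)-u(\tau)=\int_{\tau}^{t}u'$ then shows that $u$ is
of class $C^{1}$ with values in $\G_{\varphi,r\tau,0}(A)$, which is $H$ for
$\tau=0$. Theorems~\ref{thm:sup} and~\ref{thm:sub} are proved.\qed

\section{The (DGCS)-phenomenon}\label{sec:dgcs}

\begin{lemma}[Amplification]\label{lemma:amp}
Let $q$ be continuous on $[0,T]$, let $v''+qv=0$, and let $\kappa$ and $\gamma$
be real numbers. Set
\[
B(t):=\kappa\int_{0}^{t}v(s)^{2}\,ds-\gamma t.
\]
Then $u:=ve^{B}$ solves
\[
u''+2\gamma u'+\big(q+\gamma^{2}-4\kappa vv'-\kappa^{2}v^{4}\big)u=0.
\]
\end{lemma}

\begin{proof}
Let $I:=\kappa\int_{0}^{t}v^{2}$ and $w:=ve^{I}=e^{\gamma t}u$. Then
$w'=(v'+\kappa v^{3})e^{I}$, and
\[
w''=(v''+4\kappa v^{2}v'+\kappa^{2}v^{5})e^{I}
=(-q+4\kappa vv'+\kappa^{2}v^{4})w.
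\]
On the other hand, $w''=e^{\gamma t}(u''+2\gamma u'+\gamma^{2}u)$.
\end{proof}

From now on the assumptions of Theorem~\ref{thm:dgcs} are in force. For
$c\in X$ and $\lambda>0$, let $u_{c,\lambda}$ be the solution of \eqref{ode}
with data $(0,\lambda)$, and put
\[
\E_{c,\lambda}:=u_{c,\lambda}^{2}+\lambda^{-2}(u_{c,\lambda}')^{2}.
\]
For every integer $n\geq1$, let $U_{n}$ be the set of all $c\in X$ for which
some $\lambda_{k}\geq n$ satisfies
\begin{equation}
\E_{c,\lambda_{k}}(t)>e^{4nh(\lambda_{k})}
\qquad\forall t\in[1/n,n].
\label{Un}
\end{equation}

\begin{lemma}\label{lemma:dense}
The set $U_{n}$ is open and dense in $X$.
\end{lemma}

\begin{proof}
For fixed $k$, condition \eqref{Un} is open because solutions of \eqref{ode}
depend continuously on $c$ on compact intervals. So $U_{n}$ is open.

Given $f\in X$ and $\ep\in(0,1)$, set $a:=\ep+(1-\ep)f_{\ep}$. By
\eqref{average}, the derivative of $a$ is bounded by some constant $L$, and
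\begin{equation}
|a(t)-1|\leq\frac{1-\ep}{2},
\qquad
|a(t)-a(s)|\leq(1-\ep)\,\omega(|t-s|).
\label{room}
\end{equation}
Since $a\to f$ uniformly as $\ep\to0$, it suffices to approximate $a$ by
elements of $U_{n}$.

We fix $a$ and $n$, and we let $\lambda\to+\infty$ through the values
$\lambda_{k}$. All symbols $O$ and $o$ are uniform for $t\in[0,n]$. We write
$h=h(\lambda)$, and we note that $h\geq1$, $\gamma\leq\delta h$, and
$h=o(\lambda)$ by \eqref{hp:h}.

\medskip\noindent\textit{The unperturbed solution.}
Let $q:=\lambda^{2}a-\gamma^{2}$, so that $\lambda^{2}/4\leq q\leq2\lambda^{2}$
for large $\lambda$. Let $v$ solve $v''+qv=0$ with data $(0,\lambda)$. The
energy $V:=(v')^{2}+qv^{2}$ satisfies $|V'|=|q'|v^{2}\leq4LV$. With
$M:=e^{4Ln}$, it follows that on $[0,n]$
\begin{equation}
\frac{\lambda^{2}}{M}\leq V\leq M\lambda^{2},
\qquad
v=O(1),\quad v'=O(\lambda),\quad v''=O(\lambda^{2}).
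\label{v}
\end{equation}
Integrating the identity $V=(vv')'+2qv^{2}$ over $[0,1/n]$, we find
\[
\frac{\lambda^{2}}{Mn}\leq O(\lambda)+4\lambda^{2}\int_{0}^{1/n}v^{2}.
\]
Hence $\int_{0}^{1/n}v^{2}\geq1/(5Mn)$ for large $\lambda$.

\medskip\noindent\textit{The perturbed coefficient.}
Choose $\kappa:=5Mn(\delta n+2n+M)h$, which is a fixed multiple of $h$. Define
\[
g:=\frac{4\kappa vv'+\kappa^{2}v^{4}}{\lambda^{2}}
\qquad\text{on }[0,n],
\]
extend $g$ to $\re$ by its values at the endpoints, and set $c:=a-g$. From
\eqref{v} and $h=o(\lambda)$ we get $g=O(h/\lambda)$ and $g'=O(h)$. Thus, by
\eqref{omega} and \eqref{hp:h}, for all real $t$ and $s$
\[
|g(t)-g(s)|\leq O\Big(\frac{h}{\lambda}\Big)\min\{1,\lambda|t-s|\}
\leq O\Big(\frac{h}{\lambda\omega(1/\lambda)}\Big)\,\omega(|t-s|)
=o(1)\,\omega(|t-s|).
\]
In view of \eqref{room}, we have $c\in X$ for large $\lambda$, and $c\to a$
uniformly.

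\medskip\noindent\textit{Growth.}
On $[0,n]$ we have
$\lambda^{2}c=q+\gamma^{2}-4\kappa vv'-\kappa^{2}v^{4}$. The function $ve^{B}$
of Lemma~\ref{lemma:amp} has data $(0,\lambda)$, so it coincides there with
$u_{c,\lambda}$. Since $B'=\kappa v^{2}-\gamma=o(\lambda)$, estimates \eqref{v}
give, for large $\lambda$,
\[
e^{-2B}\E_{c,\lambda}
=v^{2}+\frac{(v'+B'v)^{2}}{\lambda^{2}}
=v^{2}+\frac{(v')^{2}}{\lambda^{2}}+o(1)
\geq\frac{V}{2\lambda^{2}}+o(1)\geq\frac{1}{3M}.
\]
For $t\in[1/n,n]$ our choice of $\kappa$ gives
\[
B(t)\geq\frac{\kappa}{5Mn}-\delta nh=(2n+M)h.
\]
As $e^{2Mh}\geq e^{2M}>3M$, condition \eqref{Un} holds. Hence $c\in U_{n}$ for
large $\lambda$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:dgcs}}

By Lemma~\ref{lemma:dense} and Baire's theorem, $\bigcap_{n}U_{n}$ is a dense
$G_{\delta}$ subset of $X$. Let $c$ belong to it. For each $n$ choose an index
$k_{n}$ such that $\ell_{n}:=\lambda_{k_{n}}\geq n$ satisfies \eqref{Un}, and
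put $h_{n}:=h(\ell_{n})\geq1$. Since $\ell_{n}\to+\infty$, there is an infinite
set $N$ of positive integers on which $n\mapsto k_{n}$ is injective. Consider
the solution
\[
u(t):=\sum_{n\in N}\ell_{n}^{-1}e^{-nh_{n}}\,u_{c,\ell_{n}}(t)\,e_{k_{n}}.
\]

We have $u(0)=0$ and, because $\varphi\leq h$,
\[
\|u'(0)\|_{\varphi,r,0}^{2}\leq\sum_{n\in N}e^{-2(n-r)h_{n}}<+\infty
\qquad\forall r>0.
\]
This is \eqref{th:0}. Now let $t>0$ and $R>0$. Because $\psi\leq h$,
\[
\|u(t)\|_{-\psi,R,1/2}^{2}+\|u'(t)\|_{-\psi,R,0}^{2}
\geq\sum_{n\in N}e^{-2(n+R)h_{n}}\,\E_{c,\ell_{n}}(t).
\]
By \eqref{Un}, every term with $n\geq\max\{R,t,1/t\}$ is greater than $1$. The
series diverges, and this is \eqref{th:t}.\qed

\end{document}
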